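\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\s}{\mathfrak s}
\newcommand{\GH}{d_{\mathrm{GH}}}
\newcommand{\GHP}{d_{\mathrm{GHP}}}
\newcommand{\Gam}{\mathrm{Gamma}}
\title{\textsc{Rates of convergence for $k$-ary growing trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-ary growing trees of Haas and Stephenson, rescaled by $n^{-1/k}$, converge almost surely to a fragmentation tree. We determine the speed of this convergence for every $k\ge2$. The Gromov-Hausdorff-Prokhorov distance to the limit has exact order $n^{-1/(2k)}$: we find its limit law and prove a law of the iterated logarithm with explicit constant. We then show that the distributions are much closer than this suggests. Another coupling brings the Gromov-Hausdorff distance down to $n^{-1/k}(\log n)^6$, and no coupling improves on the order $n^{-1/k}$.
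\end{abstract}

\noindent\emph{\textbf{Keywords:} random growing trees, R\'emy's algorithm, fluctuations, strong approximation}

\noindent\emph{\textbf{AMS subject classifications:}} 60F17, 60F15, 60J80

\section{Introduction}

\noindent\textbf{The model.} Fix $k\ge2$. Let $T_0$ be an edge joining a root $\rho$ to a leaf. To pass from $T_{n-1}$ to $T_n$, subdivide a uniformly chosen edge by a new vertex and attach $k-1$ pendant edges to that vertex. Thus $T_n$ has $n$ internal nodes, $kn+1$ edges and $(k-1)n+1$ leaves. We give length $1$ to each edge, and write $d_n$ for the metric and $\mu_n$ for the uniform probability on the leaves. The case $k=2$ is R\'emy's algorithm for uniform binary trees.

\bigskip
\noindent\textbf{Scaling limits.} The main theorem of Haas and Stephenson \cite{HS15} states that
\begin{equation}\label{eq:HS}
(n^{-1/k}T_n,\mu_n)\longrightarrow(\T,\mu)
\end{equation}
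in probability for the Gromov-Hausdorff-Prokhorov (GHP) topology, where $(\T,\mu)$ is a self-similar fragmentation tree of index $-1/k$. For $k=2$ it is a multiple of the Brownian tree, and the convergence was known to be almost sure \cite{CH13}. Almost sure convergence for all $k$, and for more general grafting rules, was later proved by Haas and Stephenson \cite{HS21} and by S\'enizergues \cite{Sen}.

These statements give no rate. The quantitative results we know of concern one-dimensional statistics. The height of the first leaf is one plus the number of tables in a Chinese restaurant process. For that number, Bercu and Favaro \cite{BF} proved a central limit theorem and a law of the iterated logarithm, and Dolera and Favaro \cite{DF} proved a Berry-Esseen bound. Pek\"oz, R\"ollin and Ross \cite{PRR} obtained rates for related urns and for subtree sizes in R\'emy's trees.

Our first result gives the exact size of the error in \eqref{eq:HS} for the whole measured tree. Given $(\T,d)$, let $Z$ be Brownian motion indexed by $\T$, that is, the continuous centred Gaussian process with $Z_\rho=0$ and $\mathbb E[(Z_x-Z_y)^2\mid\T]=d(x,y)$.

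\begin{theo}\label{th:fluct}
Let $\delta_n=\GHP\big((n^{-1/k}T_n,\mu_n),(\T,\mu)\big)$. Then
\[
n^{1/(2k)}\,\delta_n\ \longrightarrow\ \frac12\max_{x,y\in\T}\big|Z_x+Z_y-2Z_{x\wedge y}\big|
\]
stably in distribution (in particular jointly with $\T$), and almost surely
\[
\limsup_{n\to\infty}\frac{n^{1/(2k)}\,\delta_n}{\sqrt{\log\log n}}=\sqrt{\frac{\operatorname{diam}\T}{2}}.
\]
Both statements also hold, with the same limits, for the Gromov-Hausdorff distance.
\end{theo}

\noindent\textbf{The best coupling.} Theorem \ref{th:fluct} compares $T_n$ with the limit of its own trajectory. One may instead ask how far its \emph{law} is from that of $\T$. For the Gromov-Hausdorff distance, the exponent then doubles.

\begin{theo}\label{th:strong}
\emph{(i)} For every $A>0$ there is a constant $C=C(k,A)$ such that, for each $n\ge2$, the trees $T_n$ and $\T$ can be coupled so that
\[
\PP\Big(\GH(n^{-1/k}T_n,\T)>C\,(\log n)^6\,n^{-1/k}\Big)\le n^{-A}.
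\]
\emph{(ii)} For all $\varepsilon>0$ and any sequence of couplings,
\[
\limsup_{n\to\infty}\PP\big(\GH(n^{-1/k}T_n,\T)<\varepsilon n^{-1/k}\big)\le12\varepsilon.
\]
\end{theo}

Together with the height bounds of Lemma \ref{lem:height}, this gives the following.

\begin{cor}
On the Gromov-Hausdorff space, the Prokhorov distance between the laws of $n^{-1/k}T_n$ and $\T$ is $n^{-1/k+o(1)}$. So is their Wasserstein distance of any fixed finite order.
\end{cor}

\noindent\emph{Remark.} Theorem \ref{th:strong} is an analogue of the Koml\'os-Major-Tusn\'ady approximation \cite{KMT}, from which we borrow the idea of working on dyadic blocks. Our proof uses no coding by a random walk. We do not claim that the power of the logarithm is optimal. The measures are also absent from Theorem \ref{th:strong}: for the best coupling in the GHP metric, our results only place the order between $n^{-1/k}$ and $n^{-1/(2k)}$.

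\bigskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:back} sets up the continuous-time version of the algorithm. Theorem \ref{th:fluct} is proved in Section \ref{sec:fluct}. Theorem \ref{th:strong} is proved in Section \ref{sec:strong}, by coupling the subtrees along one path and then iterating. Two general lemmas are deferred to the appendices.

\bigskip
\textbf{Throughout, $\alpha=1/k$, and $c,C$ denote positive constants that depend only on $k$ and may change from line to line.}

\section{Background on the GHP metric and on the limiting tree}\label{sec:back}

As in \cite{HS15}, $\GHP$ is the infimum, over isometric embeddings in a common space, of the maximum of the Hausdorff distance, the distance between the roots and the Prokhorov distance $d_{\mathrm P}$. Omitting the last term defines $\GH$, which is also half the infimal distortion of a correspondence containing the pair of roots \cite{EPW}. We call such a correspondence \emph{rooted}. We write $ht$ for heights, $x\wedge y$ for the last common ancestor of $x$ and $y$, and $\T_x$ for the subtree of descendants of $x$.

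We repeatedly use Bernstein's inequality. If $Y$ is Poisson or binomial with mean $\theta$, or has the $\Gam(\theta)$ law with scale $1$, then
\begin{equation}\label{eq:bern}
\PP\big(|Y-\theta|>C(\sqrt{\theta u}+u)\big)\le2\e^{-u},\qquad u\ge0.
\end{equation}
The same bound holds for $\sup_{s\le\theta}|P(s)-s|$ when $P$ is a unit Poisson process.

\subsection{Continuous time}

Let each edge be selected at rate $1$, whereupon it is replaced by $k+1$ edges. Write $T(t)$ for the tree at time $t$, $V_t$ for its vertex set, $d_t$ for its metric, $n(t)$ for its number of internal nodes and $(\F_t)$ for the filtration. If $\tau_n$ are the jump times, then $T_n=T(\tau_n)$, and the sequences $(T_n)$ and $(\tau_n)$ are independent.

Let $e$ be an edge present at a stopping time $\tau$. The classical mixed Poisson representation of linear birth processes \cite[Chapter III]{AN} gives two facts.
\begin{itemize}
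\item[(F1)] At time $\tau+s$, the edge $e$ has been subdivided into $1+P(X_e(\e^s-1))$ edges, where $X_e$ is standard exponential and $P$ is an independent unit Poisson process.
\item[(F2)] At time $\tau+s$, the number of internal nodes issued from $e$ is $P'(W_e(\e^{ks}-1))$, where $W_e$ is $\Gam(\alpha)$ and $P'$ is an independent unit Poisson process.
\end{itemize}
Given $\F_\tau$, the edges have i.i.d.\ futures. For $x,y\in V_\tau$ we therefore have
\[
\bar d(x,y):=\lim_{t\to\infty}\e^{-t}d_t(x,y)=\e^{-\tau}\sum_{e\subset[[x,y]]}X_e .
\]
Let $\bar\T$ be the completion of $(\bigcup_tV_t,\bar d)$. It is the union of the \emph{pieces} issued from the edges of $T(\tau)$, which are independent copies of $\e^{-\tau}\bar\T$. Give the piece of $e$ the mass $\e^{-k\tau}W_e$. These masses are consistent, and the pieces shrink to points by Lemma \ref{lem:height} below. They thus define a measure $\bar\mu$, with total mass $W=\lim\e^{-kt}n(t)$.

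Set $(\T,d,\mu)=(\bar\T,W^{-\alpha}\bar d,\bar\mu/W)$. Then $d=\lim n^{-\alpha}d_n$ on vertices, and this is the limit in \eqref{eq:HS}. It is a function of $(T_n)$, hence independent of $W$. Taking $\tau=\tau_n$, we get
\begin{equation}\label{eq:key}
d(x,y)=S_n^{-\alpha}\sum_{e\subset[[x,y]]}X_e,\qquad \mu(\text{piece of }e)=\frac{W_e}{S_n},
\end{equation}
where $S_n=\sum_eW_e$ is $\Gam(n+\alpha)$ and independent of $\F_{\tau_n}$.

\subsection{Heights}

Let $A_J$ be the event that, for all integers $j\ge J$, the tree $T(j)$ has at most $\e^{(k+1)j}$ edges, each of them has a progeny of at most $Cj$ edges in $T(j+1)$, and each of their pieces has $\bar d$-diameter at most $Cj\e^{-j}$.

\begin{lemma}\label{lem:height}
If $C$ is large enough, then $\PP(A_J)\uparrow1$. Moreover each of $ht(\bar\T)$, $ht(\T)$ and $(n+1)^{-\alpha}ht(T_n)$ exceeds $u$ with probability at most $C\e^{-cu}$.
\end{lemma}

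\begin{proof}
The tree $T(j)$ has on average $\e^{kj}$ edges. By (F2), the progeny in $T(j+1)$ of such an edge $e$ has an exponential moment. So does $\e^jY_e$, where $Y_e$ is the total $\bar d$-length of this progeny. Hence
\[
\PP\big(\max_eY_e>\e^{-j}(Cj+u)\big)\le C\e^{-j-cu}.
\]
Summing over $j$ gives the tail of $ht(\bar\T)$. Union bounds and Markov's inequality then give $\PP(A_J)\uparrow1$. The tail of $ht(\T)$ follows since $ht(\bar\T)=W^\alpha ht(\T)$ with independent factors. Finally, \eqref{eq:key} shows that, given $T_n$, we have $ht(\T)\ge c(n+1)^{-\alpha}ht(T_n)$ with probability at least $c$.
\end{proof}

In particular $\T$ is compact with polynomial covering numbers, so $Z$ has a continuous version by Dudley's criterion.

We also note that $\T$ has almost surely no root-preserving isometry other than the identity. Indeed, its branch points are the internal nodes of the trees $T_n$. They are dense, and by \eqref{eq:key} their heights are pairwise distinct.

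\section{Fluctuations around the almost sure limit}\label{sec:fluct}

For $x\in\T$, let $\phi_t(x)$ be the last ancestor of $x$ in $V_t$ (possibly $x$ itself). For $x,y\in V_t$ and integers $J\le t$, set
\[
D_t(x,y)=d_t(x,y)-\e^t\bar d(x,y),\qquad
\Delta_J(t)=\max_{x,y\in V_J}|D_t(x,y)|,\qquad
\omega_J(t)=\max_{x\in V_t}|D_t(\phi_Jx,x)|.
\]
The function $D_t$ is additive along paths, and $\phi_J(x\wedge y)=\phi_Jx\wedge\phi_Jy$. Hence
\begin{equation}\label{eq:proj}
|D_t(x,y)-D_t(\phi_Jx,\phi_Jy)|\le4\omega_J(t),\qquad x,y\in V_t.
\end{equation}
The following proposition reduces Theorem \ref{th:fluct} to finitely many distances.

\begin{prop}\label{prop:reduc}
Almost surely, for every $J$, as $t\to\infty$ and with $n=n(t)$,
\[
\big|2n^\alpha\delta_n-\Delta_J(t)\big|\le8\omega_J(t)+o(n^{\alpha/2}).
\]
The same holds with $\GH$ in place of $\GHP$.
\end{prop}

\subsection{A tightness property}

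\begin{lemma}\label{lem:tight}
Almost surely, $\lim_J\limsup_t\omega_J(t)/\sqrt{\e^t\log t}=0$. Moreover, for all $\eta>0$,
\[
\lim_{J\to\infty}\limsup_{n\to\infty}\PP\big(\omega_J(\tau_n)>\eta n^{\alpha/2}\big)=0.
\]
\end{lemma}

\begin{proof}
Let $m>J$ be an integer, $t\in[m,m+1]$ and $x\in V_t$. We have
\[
D_t(\phi_Jx,x)=\sum_{j=J}^{m-1}D_t(\phi_jx,\phi_{j+1}x)+D_t(\phi_mx,x).
\]
On $A_J$ the last term is at most $Cm$ in absolute value.

Condition on $\F_{j+1}$ and on the $\bar d$-lengths of the edges of $T(j+1)$. Let $y\in V_{j+1}$ and $\ell=\bar d(\phi_jy,y)$. By (F1),
\[
D_t(\phi_jy,y)=D_{j+1}(\phi_jy,y)+P(\lambda)-\lambda,\qquad\lambda=\ell(\e^t-\e^{j+1}),
\]
for a unit Poisson process $P$. On $A_J$ we have $|D_{j+1}(\phi_jy,y)|\le Cj$ and $\ell\le Cj\e^{-j}$, and there are at most $C\e^{(k+1)j}$ choices of $y$. When $\ell\le Cj\e^{-j}$, \eqref{eq:bern} gives
\[
\sup_{t\le m+1}|P(\lambda)-\lambda|\le C\big(\sqrt{j\e^{m-j}(j+u)}+j+u\big)
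\]
outside an event of conditional probability $2\e^{-(k+2)j-u}$. Summing over $y$ and $j$, we obtain
\[
\PP\Big(A_J,\ \sup_{t\in[m,m+1]}\omega_J(t)>CJ\e^{-J/2}\sqrt{(1+u)\e^m}+Cm(m+u)\Big)\le C\e^{-J-u}.
\]
The choice $u=2\log m$ and the Borel-Cantelli lemma give the first claim. The choice $u=0$ gives the second, because $\tau_n-\alpha\log n$ converges almost surely.
\end{proof}

\subsection{Adding in the measures}

\begin{lemma}\label{lem:meas}
View $\mu_n$ as a measure on $\T$. Almost surely, $d_{\mathrm P}(\mu_n,\mu)=O(n^{-1/(k+1)}\log^2n)$.
\end{lemma}

\begin{proof}
Let $q=\lfloor n^{k/(k+1)}\rfloor$ and $b=\lceil n/q\rceil$. For a set $B$ of edges of $T_q$, write $\mu(B)$ and $\mu_n(B)$ for the masses issued from $B$, and $N_B$ for the number of internal nodes of $T_n$ issued from $B$. By de Finetti's theorem for P\'olya urns, given $T_q$ and the $\mu$-masses of its edges, $N_B$ is binomial with parameters $(n-q,\mu(B))$. Counting leaves gives $\mu_n(B)=N_B/n+O(|B|/n)$.

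List the edges of $T_q$ in contour order, so that each appears twice and consecutive entries have intersecting pieces. Give each entry half of the masses of its edge. By \eqref{eq:key} and \eqref{eq:bern}, the following hold with probability $1-O(n^{-2})$.
\begin{itemize}
\item[(a)] Every edge has $\mu$-mass at most $C(\log n)/q$.
\item[(b)] On every run of at most $b$ consecutive entries, $\mu$ and $\mu_n$ differ by at most $\eta:=C(\log n)/q$.
\item[(c)] Every run of $w$ consecutive entries has $\mu$-mass larger than $\eta$, where $w$ is a large multiple of $\log n$.
\end{itemize}
For (b), treat first and second visits separately, and use that $\mu(B)\le Cn(\log n)/q^2$ when $|B|\le b$.

Cut the list into $O(q/b)$ runs of at most $b$ entries. In each run, match the two masses monotonically, starting from the first entry. By (b), at most $\eta$ is left unmatched in each run. By (b) and (c), matched entries are at most $w+1$ apart.

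The unmatched mass is thus $O((\log n)/b)$. The pieces have diameter $O(q^{-\alpha}\log n)$ by Lemma \ref{lem:height}, so the matched mass moves by $O(q^{-\alpha}\log^2n)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:reduc} and Theorem \ref{th:fluct}}

\begin{proof}[Proof of Proposition \ref{prop:reduc}]
Replacing $T_n$ by its vertex set changes $n^\alpha\delta_n$ by $O(1)$. For $x,y\in\T$, let
\[
f_t(x,y)=n^{-\alpha}d_t(\phi_tx,\phi_ty)-d(x,y).
\]
By (F2), $n=W\e^{kt}+O(\sqrt{n\log n})$, so $n^\alpha-W^\alpha\e^t=O(t)$. By Lemma \ref{lem:height}, $\e^t\bar d(x,\phi_tx)=O(t)$. Hence, uniformly on $\T\times\T$,
\begin{equation}\label{eq:f}
n^\alpha f_t(x,y)=D_t(\phi_tx,\phi_ty)+O(t).
\end{equation}
In particular $\|f_t\|_\infty\to0$, by \eqref{eq:proj} and Lemma \ref{lem:tight}.

For the upper bound, the graph of $\phi_t$ is a rooted correspondence of distortion $\|f_t\|_\infty$. Glue the two spaces along it, so that $x$ is within $\|f_t\|_\infty/2$ of $\phi_tx$. Since $\phi_t$ fixes the support of $\mu_n$, this gives
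\[
\delta_n\le\tfrac12\|f_t\|_\infty+d_{\mathrm P}(\mu_n,\mu)+O(n^{-\alpha}).
\]
The second term is $o(n^{-\alpha/2})$ by Lemma \ref{lem:meas}, because $k+1<2k$. We conclude with \eqref{eq:proj} and \eqref{eq:f}.

For the lower bound, let $a,a'\in V_J$ be non-leaves. Among the subtrees grafted after time $J$ on the edges of $T(J)$ just above $a$ and $a'$, we can choose disjoint sets $U=\T_u$ and $U'=\T_{u'}$ of positive height. Then $\phi_J=a$ on $U$ and $\phi_J=a'$ on $U'$. So, on $U\times U'$, the function $n^\alpha f_t$ is within $4\omega_J(t)+O(t)$ of $D_t(a,a')$. Lemma \ref{lem:rigid} yields
\[
2n^\alpha\GH(n^{-\alpha}T_n,\T)\ge|D_t(a,a')|-4\omega_J(t)-O(t).
\]
Replacing a leaf by its parent in $T(t)$ changes $D_t$ by $O(t)$, and $\phi_J$ maps non-leaves to non-leaves. By \eqref{eq:proj}, the maximum of $|D_t(a,a')|$ over the above pairs is therefore at least $\Delta_J(t)-4\omega_J(t)-O(t)$.
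\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fluct}]
Fix $J$, and let $e$ be an edge of $T(J)$, identified with its pair of endpoints. When $\tau_n>J$, we have $D_{\tau_n}(e)=\sum(1-X_{e'})$. The sum is over the $d_n(e)\sim n^\alpha d(e)$ edges $e'$ of $T_n$ that subdivide $e$, and the $X_{e'}$ are i.i.d.\ given $\F_{\tau_n}$.

The conditional characteristic function of $(n^{-\alpha/2}D_{\tau_n}(e))_e$ given $\F_{\tau_n}$ thus converges almost surely to $\exp(-\sum_e\theta_e^2d(e)/2)$. We may multiply by any bounded $\F_{\tau_m}$-measurable variable before taking expectations, and such variables are dense in $L^1$. So the convergence is stable, and
\[
n^{-\alpha/2}\Delta_J(\tau_n)\longrightarrow\max_{x,y\in V_J}|Z_x+Z_y-2Z_{x\wedge y}|\quad\text{stably}.
\]
As $J\to\infty$, the right side increases to the maximum over $\T\times\T$. Proposition \ref{prop:reduc} and Lemma \ref{lem:tight} give the first claim.

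Next, apply (F1) and the law of the iterated logarithm for the Poisson process. Since $\e^t\bar d\sim n^\alpha d$ and $\log t\sim\log\log n$, we get, almost surely for all $J$,
\[
\limsup_{t\to\infty}\frac{\Delta_J(t)}{\sqrt{2n^\alpha\log\log n}}=\max_{x,y\in V_J}\sqrt{d(x,y)}.
\]
Letting $J\to\infty$ and using the same two results gives the second claim.
\end{proof}

\section{Strong approximation}\label{sec:strong}

In this section $K$ is an integer with $K\ge K_0\log(n+2)$, where $K_0$ is a large constant depending only on $k$. An event is \emph{likely} if it fails with probability at most $C\e^{-cK}$. For $K_0$ large, an intersection of $(n+K)^C$ likely events is likely. We compare $T_n$ with $\T^{[n]}:=(n+\alpha)^\alpha\T$, endowed with the measure $(n+\alpha)\mu$.

The \emph{spine} is the path from $\rho$ to the leaf of $T_0$. The $k-1$ subtrees attached to one node of the spine form a \emph{bush}. In $T_n$, the mass of a bush is its number of internal nodes, including the one on the spine. In $\T^{[n]}$ it is its measure. These measures add up to $n+\alpha$, since by \eqref{eq:key} the total mass of the pieces along the spine tends to $0$.

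A \emph{string} consists of a length $L$ and a countable family of \emph{beads} $(x_i,s_i)\in[0,L]\times(0,\infty)$. The string of one of our trees records the length of the spine and the position and mass of each bush. Two strings are \emph{$r$-close} if their lengths differ by at most $r$ and there is a partial matching of their beads such that
\begin{itemize}
\item matched beads satisfy $|x-x'|\le r$ and $|s^\alpha-s'^\alpha|\le r$;
\item unmatched beads satisfy $s^\alpha\le r$.
\end{itemize}
This notion satisfies the triangle inequality. The main step is the following result.

\begin{prop}\label{prop:spine}
The strings of $T_n$ and $\T^{[n]}$ can be coupled so that they are likely $CK^4$-close.
\end{prop}

We first prove a version in which the total mass is free, and then condition on that mass.

\subsection{Preliminary lemmas}

Since $\alpha\le1/2$, we have $|u^\alpha-v^\alpha|\le|\sqrt u-\sqrt v|^{2\alpha}$ for $u,v\ge0$. Therefore
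\begin{equation}\label{eq:sqrt}
|u-v|\le C(\sqrt{Kv}+K)\quad\Longrightarrow\quad|u^\alpha-v^\alpha|\le C'K.
\end{equation}

\begin{lemma}\label{lem:dir}
Let $\zeta$ be Dirichlet$(\theta_1,\dots,\theta_l)$ and $\theta=\sum\theta_i$. For each $i$, it is likely that $|(\theta\zeta_i)^\alpha-\theta_i^\alpha|\le CK$.
\end{lemma}

\begin{proof}
This is trivial if $\theta\le CK$. Otherwise write $\zeta_i=\gamma_i/\sum_j\gamma_j$ with independent $\Gam(\theta_j)$ variables. Apply \eqref{eq:bern} to the numerator and the denominator, and then use \eqref{eq:sqrt}.
\end{proof}

We will often run a P\'olya urn for a given number of draws, and then sample a Dirichlet vector whose parameters are the final weights. This vector is distributed as the limit of the urn, so its unconditional law is Dirichlet with the initial weights.

The next lemma compares one point per integer site with a Poisson process. A point at level $q$ will carry a bush of height of order $1/q$, so an error $O(q^2)$ in the level is harmless.

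\begin{lemma}\label{lem:core}
Let $0<p\le K^{-3}$ and $K/4\le Np\le4K$, with $1/p\le n+1$. Let $q_1-p,\dots,q_N-p$ be i.i.d.\ standard exponential, and let $\Pi$ be a unit Poisson process on $(0,N]\times(p,\infty)$. There is a constant $c_0\in(0,1)$ and a coupling in which the sites $i$ with $q_i\le c_0$ are matched with distinct points $(x_i,q_i')$ of $\Pi$, and likely:
\begin{itemize}
\item[\emph{(a)}] $|x_i-i|\le CK$ and $0\le q_i-q_i'\le\min(Cq_i^2,q_i/2)$ for these sites;
\item[\emph{(b)}] the other points of $\Pi$ have level at least $c_0/2$;
\item[\emph{(c)}] $\#\{i:q_i\le y\}\le CKy/p$ for all $y\in[p,c_0]$.
\end{itemize}
\end{lemma}

\begin{proof}
We build the $q_i$ from $\Pi$, as the birth times of the sites on a clock $q$ started at $p$. Stage $j\ge0$ is the period $2^jp\le q<2^{j+1}p$. During stage $j$, the sites are divided into $2^j$ \emph{blocks}, obtained by $j$ successive halvings of $\{1,\dots,N\}$ (as evenly as possible). We stop halving after time $c_0$. The blocks of stage $j$ thus have sizes of order $K/(2^jp)$.

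Each block $\{a+1,\dots,a+b\}$ explores $\Pi$ in the strip $(a,a+b]$, up to a level $\ell$. This level starts at $p$, and is inherited by both halves when the block splits. When $r$ sites of the block are already born, $\ell$ rises at speed $1-r/b$. When it meets a point $(x,\ell)$, the unborn site of rank $\lceil(b-r)(x-a)/b\rceil$ in the block is born, and is matched with that point. Its distance to $x$ is at most $r+1$.

The unexplored part of $\Pi$ is always Poisson. So a block meets points at rate $b-r$, with uniform abscissas, and each unborn site is born at rate $1$. Hence the $q_i$ have the required law.

The number of sites of a stage-$j$ block born before time $2^{j+1}p$ is binomial with mean at most $CK$. It is therefore likely that $r\le CK$ in all blocks up to time $c_0$. This gives (c) and the first part of (a).

On this event the lag $q-\ell$ grows at speed $r/b\le C_1q$, where $C_1\ge2$ does not depend on $c_0$. The lag is thus at most $C_1q^2/2$. Taking $c_0=1/C_1$ gives the rest of (a), and (b).
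\end{proof}

\subsection{Strings with free mass}

Let $H\ge K^3$ be such that $\sigma:=H^k\le n+1$, and set $a=(K+1)\alpha$. Start the continuous-time process from a path of $K+1$ edges, whose $K$ inner vertices we call \emph{junctions}.

At time $\log H$ the path has received some number $N$ of new vertices. Let $\s$ be the string of length $N$ with the masses of their bushes placed, in order, at $1,\dots,N$. Let $\s'$ be the string formed by the path in the limiting tree, with lengths multiplied by $H$ and masses by $\sigma$, and let $L$ be its length. Write $R$ and $R'$ for the total masses of $\s$ and $\s'$.

Give the \emph{level} $\e^s/H$ to a vertex born at time $s$, and set $p=1/H$. A new vertex on the path falls in a uniform gap, independently of the birth times. So (F1) and (F2) give the following descriptions, in which the $\gamma_i$ are i.i.d.\ $\Gam(1-\alpha)$.
\begin{itemize}
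\item $N+K+1$ is a sum of $K+1$ independent geometric variables on $\{1,2,\dots\}$ with mean $H$. Given $N$, the levels $u_1,\dots,u_N$ are i.i.d.\ uniform on $(p,1)$. Given the levels and the $\gamma_i$, the masses are independent, with $s_i=1+\mathrm{Poisson}((u_i^{-k}-1)\gamma_i)$.
\item $L/H$ is a sum of $K+1$ independent standard exponential variables. Given $L$, the pairs (position, level) form a unit Poisson process on $[0,L]\times(p,\infty)$. A bead of level $u'_i$ has mass $s_i'=(u_i')^{-k}\gamma_i$.
\end{itemize}
Given $\s$, the junctions occupy a uniform $K$-subset of the $N+K$ inner vertices of the path. Given $\s'$, they are $K$ independent uniform points of $[0,L]$, put in order.

\begin{lemma}\label{lem:free}
The strings $\s$ and $\s'$ can be coupled so that the following event $\mathcal G$ is likely: they are $CK$-close, and
\[
|R-R'|\le CK^3H^{k-1},\qquad L\le CKH,\qquad\max(R,R')\le\tfrac32a\sigma.
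\]
\end{lemma}

\begin{proof}
By (F2), $R'/\sigma$ is $\Gam(a)$, and $R$ is mixed Poisson with mean $(\sigma-1)\Gam(a)$. So the last inequality is likely.

Let $L=H\sum X_e$, and realize the geometric variables as $\lceil X_e/p^*\rceil$ with $p^*=-\log(1-p)$. We have $|H-1/p^*|\le1$. So likely $K/2\le Lp\le2K$ and $|N-L|\le CK$, whence $N/L=1+O(p)$.

On this event apply Lemma \ref{lem:core} (otherwise, complete the strings independently). The variables $u_i=1-(1-p)\e^{-(q_i-p)}$ are uniform on $(p,1)$, and $q_i-q_i^2/2\le u_i\le q_i$. The area-preserving map
\[
(x,q')\longmapsto\big(xL/N,\ p+(q'-p)N/L\big)
\]
sends $\Pi$ to the Poisson process needed for $\s'$. Matched beads then have positions within $CK$ of each other. Their levels $u_i,u_i'$ are both of order $q_i$, and differ by $O(q_i^2)$. Thus $|1/u_i-1/u_i'|\le C$.

Use the same $\gamma_i$ for matched beads. Likely $\gamma_i\le K$ for all $i\le N$, and all the Poisson variables satisfy \eqref{eq:bern} with $u=K$. By \eqref{eq:sqrt}, and since $k/2\le k-1$, matched beads then satisfy
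\[
|s_i^\alpha-s_i'^\alpha|\le CK,\qquad|s_i-s_i'|\le CKq_i^{1-k}.
\]

Unmatched beads have level at least $c$. Those of $\s$ likely have masses at most $CK$. In $\s'$, the expected number of beads with level at least $c$ and mass larger than $CK$ is at most $CL\e^{-K}$. If $M$ is the total mass of the beads of $\s'$ with level at least $c$, then for small $\lambda>0$,
\[
\log\mathbb E[\e^{\lambda M}\mid L]=L\int_c^\infty\big((1-\lambda u^{-k})^{\alpha-1}-1\big)\,\mathrm du\le CL,
\]
so likely $M\le CL$.

The strings are therefore likely $CK$-close. Finally, by part (c) of Lemma \ref{lem:core},
\[
\sum_{q_i\le c_0}q_i^{1-k}\le CKH^{k-1}\log H\le CK^2H^{k-1}.
\]
Adding the unmatched mass, which is at most $CK^2H$, gives the bound on $|R-R'|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:spine}}

Let $m\ge K$ be the first step at which the spine has $K$ internal nodes (possibly $m>n$), and set
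\[
\sigma=H^k=\frac{n+\alpha}{m+\alpha}.
\]
We run the first $m$ steps in common, and continue according to the value of $H$.

\medskip\noindent\textbf{The case $H<K^3$.} Here we keep the coupling given by the algorithm. By \eqref{eq:key} at step $m$, the spine of $\T^{[n]}$ likely has length at most $CKH\le CK^4$. Let $l$ be the length of the spine of $T_n$. By \eqref{eq:key} at step $n$, it is likely that either $l\le K$, or $l$ is at most $C$ times the length of the spine of $\T^{[n]}$. So all positions are at most $CK^4$.

Let $s_1,\dots,s_{l-1}$ be the masses of the bushes of $T_n$. Given $T_n$, the masses of the same bushes in $\T^{[n]}$, followed by the total mass of all the other bushes, form the vector $(n+\alpha)\zeta$, where $\zeta$ is Dirichlet$(s_1-\alpha,\dots,s_{l-1}-\alpha,l\alpha)$. Lemma \ref{lem:dir} concludes this case.

\medskip\noindent\textbf{The case $H\ge K^3$.} We condition on the first $m$ steps. Call the $K$ bushes of $T_m$ \emph{old}, let $m_1,\dots,m_K$ be their masses, and call the later bushes of the spine \emph{young}. Set
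\[
b=m-K\alpha,\qquad\varepsilon=K^3/H\le1,
\]
so that $a+b=m+\alpha$.

\smallskip\noindent\emph{Step 1: the young beads as tilted free strings.} Run the continuous-time process from $T_m$ for a time $\log H$. The spine produces the string $\s$. Independently, the old bushes receive $Y$ new nodes, where by (F2)
\[
\PP(Y=y)=\frac{\Gamma(y+b)}{\Gamma(b)\,y!}\,\sigma^{-b}(1-1/\sigma)^y.
\]
In the limit, the spine produces $\s'$, and the old bushes have an independent total mass $Y'$ with law $\sigma\Gam(b)$.

The jump chain is independent of the jump times. So conditioning on $R+Y=n-m$ yields $T_n$, and conditioning on $R'+Y'=n+\alpha$ yields $\T^{[n]}$. The young strings of these two trees thus have the laws of $\s$ and $\s'$, tilted respectively by $g(R)$ and $h(R')$, where
\[
g(r)=\frac{\PP(Y=n-m-r)}{\PP(R+Y=n-m)},\qquad h(r)=\frac{f_{Y'}(n+\alpha-r)}{f_{R'+Y'}(n+\alpha)}
\]
and $f$ denotes a density. By Stirling's formula and the choice of $\sigma$, both denominators are at least $c/n$. The numerators are at most $1$, so $g,h\le Cn$.

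\smallskip\noindent\emph{Step 2: the two tilts nearly agree.} Let $r\le\frac32a\sigma$. Then $r\le\frac45(n+\alpha)$, because $m\ge K$ and $\alpha\le 1/2$. Also $b\le m\le(n+\alpha)/\sigma$. Therefore
\[
(\log h)'(r)=\frac1\sigma-\frac{b-1}{n+\alpha-r}=O(\sigma^{-1}),\qquad(\log h)''(r)=O(\sigma^{-2}),
\]
and, for integer $r$,
\[
\log\frac{g(r+1)}{g(r)}=\log\frac{n-m-r}{n-m-r+b-1}-\log\Big(1-\frac1\sigma\Big)=(\log h)'(r)+O(\sigma^{-2}).
\]
Let $\mathbf P$ be the coupling of Lemma \ref{lem:free}. On $\mathcal G$ we obtain, for some deterministic $\kappa$,
\[
\log g(R)-\log h(R')=\kappa+O\big(R\sigma^{-2}+|R-R'|\sigma^{-1}\big)=\kappa+O(\varepsilon).
\]
The integrals of $g(R)$ and $h(R')$ over $\mathcal G$ are both $1-O(n\e^{-cK})$, and $\varepsilon\ge1/n$. So $\kappa=O(\varepsilon)$.

Let $\tilde{\mathbf P}$ be the probability measure proportional to $\big(g(R)\mathbf 1_{\mathcal G}+h(R')\mathbf 1_{\mathcal G^c}\big)\mathbf P$. It has three properties:
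\begin{itemize}
\item $\mathcal G$ is likely under $\tilde{\mathbf P}$;
\item the law of $\s$ under $\tilde{\mathbf P}$ is within $Cn\e^{-cK}$, in total variation, of the law of the young string of $T_n$;
\item the law of $\s'$ under $\tilde{\mathbf P}$ has a density in $[\e^{-C\varepsilon},\e^{C\varepsilon}]$ with respect to the law $Q$ of the young string of $\T^{[n]}$.
\end{itemize}

\smallskip\noindent\emph{Step 3: removing the remaining tilt.} The free string $\s'$, rescaled to mass $1$, is a function of the jump chain and is thus independent of $R'$. (Rescaling multiplies masses by some $\lambda$ and lengths by $\lambda^\alpha$.) So $Q$ is the law of a free string rescaled to mass $(n+\alpha)B$, where $B$ is an independent Beta$(a,b)$ variable.

The beads of a free string can be written as
\[
\Big(LU_i,\ \gamma_i\big(p+(E_1+\dots+E_i)/L\big)^{-k}\Big),\qquad i\ge1,
\]
with $U_i$ uniform on $[0,1]$, $E_i$ standard exponential, and all variables independent. Hence $Q$ is the image of the product law of
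\[
\xi=\big(\log B,\ \log L,\ (\log E_i,\log\gamma_i,U_i)_{i\ge1}\big).
\]
Each coordinate has a log-concave density (recall that $b\ge1$) and variance at most $C$. Changing every coordinate by $O(\varepsilon)$ multiplies the length and each mass of the rescaled string by $1+O(\varepsilon)$, and changes the relative positions by $O(\varepsilon)$.

Lift the density of Step 2 to a function of $\xi$ and apply Lemma \ref{lem:tilt}. This couples $\s'$, under $\tilde{\mathbf P}$, with a string $\s^*$ of law exactly $Q$, whose mass we call $R^*$. On $\mathcal G$, the length of $\s'$ and $R'^\alpha$ are at most $CKH$. So $\s^*$ is $CK^4$-close to $\s'$, and $|R^*-R'|\le CK^4H^{k-1}$.

Composing the couplings, we have coupled the two young strings, with their exact laws. Likely they are $CK^4$-close, $R\le\frac45(n+\alpha)$ and $|R-R^*|\le CK^4H^{k-1}$.

\smallskip\noindent\emph{Step 4: the old beads.} These sit at the junctions, in the order given by $T_m$. Take new uniform variables $U_1,\dots,U_K$. In $\T^{[n]}$, use them as relative positions. In $T_n$, choose successively the free site of rank $\lceil U_j(N+K-j+1)\rceil$ among the $N+K$ sites. This site is within $K$ of $U_j(N+K)$. After sorting, corresponding junctions are therefore likely within $CK^4$ of each other. The young beads of $T_n$ are shifted by at most $K$.

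The old masses $s_i$ in $T_n$ are such that $(s_i-\alpha)_i$ is the state of a P\'olya urn after $n-m-R$ draws, started from $(m_i-\alpha)_i$. Sample this urn, and then a Dirichlet$((s_i-\alpha)_i)$ vector $\zeta$. Given the young strings and the junctions, $\zeta$ is Dirichlet$((m_i-\alpha)_i)$. So we may take $(n+\alpha-R^*)\zeta_i$ as the old masses in $\T^{[n]}$.

Let $\theta=\sum(s_i-\alpha)=n-R-K\alpha$. Likely $\theta\ge cn$, and then
\[
|(n+\alpha-R^*)^\alpha-\theta^\alpha|\le Cn^{\alpha-1}K^4H^{k-1}\le CK^4.
\]
Lemma \ref{lem:dir} completes the proof. \qed

\subsection{Proof of Theorem \ref{th:strong}}

\noindent\textbf{Upper bound.} The bushes evolve independently, and the jump chain of each is independent of its jump times. So, given the string of $T_n$ or of $\T^{[n]}$, the bushes are independent, with the following laws.
\begin{itemize}
\item A discrete bush of mass $s$ consists of independent copies of $T_{n_1},\dots,T_{n_{k-1}}$. Here $(n_j+\alpha)_j$ is the state of a P\'olya urn after $s-1$ draws, started from $(\alpha,\dots,\alpha)$.
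\item A continuous bush of mass $s'$ consists of the trees $(s'\zeta_j)^\alpha\T_j$, $j\le k-1$. Here $\zeta$ is Dirichlet$(\alpha,\dots,\alpha)$ and the $\T_j$ are copies of $\T$, all independent.
\end{itemize}

Say that two trees are \emph{$r$-related} if they have a rooted correspondence of distortion at most $2r$, in which the heights of related points differ by at most $r$. Define $G(T_0)=1$, and in general let $G(T_n)$ be one plus the maximum of $G$ over the subtrees attached to the spine. With $n$ and $K$ fixed, we prove the following by induction on $n'\le n$, for a suitable constant $C_2$:
\begin{quote}
$T_{n'}$ and $\T^{[n']}$ can be coupled so that they are $C_2K^5G(T_{n'})$-related outside an event of probability $(kn'+1)C_2\e^{-cK}$.
\end{quote}

Couple the strings by Proposition \ref{prop:spine}. If they are not $CK^4$-close, complete the trees independently. Otherwise fix a matching, and complete the unmatched bushes independently. For each matched pair of masses $(s,s')$, sample $(n_j)$ and then a Dirichlet$((n_j+\alpha)_j)$ vector $\zeta$. Since $n_j<n'$, we can couple $T_{n_j}$ with $\T_j$ by the induction hypothesis, independently for all subtrees. Both trees then have the right law.

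By Lemma \ref{lem:dir}, and since $\sum_j(n_j+\alpha)=s-\alpha$, it is likely that
\[
|(s'\zeta_j)^\alpha-(n_j+\alpha)^\alpha|\le CK^4
\]
for all matched subtrees. By Lemma \ref{lem:height}, likely all their $\T_j$ have height at most $K$. So the change of scale from $(n_j+\alpha)^\alpha\T_j$ to $(s'\zeta_j)^\alpha\T_j$ costs at most $CK^5$.

The unmatched bushes likely all have height at most $CK^5$. For the discrete ones this follows directly from Lemma \ref{lem:height}. A continuous one with $s'^\alpha\le r:=CK^4$ has height larger than $Kr$ with probability at most
\[
C\exp(-cKr/s'^\alpha)\le C\e^{-cK/2}s'/r^k,
\]
and the masses $s'$ sum to at most $n+1$.

Now relate the two spines linearly. Relate each unmatched bush to the partner of its foot, and use the inductive correspondences on the matched subtrees. Suppose that these subtrees are $r_0$-related before the change of scale. The distance between points of different subtrees is the sum of their heights in those subtrees and of a distance along the spine. So heights differ by at most $r_0+CK^5$, and the distortion is at most $2r_0+CK^5$.

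Finally, the sum of $kn_j+1$ over all subtrees is the number of edges off the spine, which is at most $kn'$. The failure probabilities therefore add up as claimed, and the induction is complete.

It remains to bound $G(T_n)$. It is at most one plus the largest number of splittings in the line of descent of an edge of $T_n$. The expected number of edges born by time $K$ after exactly $j$ splittings is at most $((k+1)K)^j/j!$. This is less than $\e^{-K}$ when $j$ is a large multiple of $K$. Moreover $\PP(\tau_n>K)\le n\e^{-K}$, by (F1) applied to the spine. So likely $G(T_n)\le CK$, and hence $\GH(T_n,\T^{[n]})\le CK^6$.

Replacing $\T^{[n]}$ by $n^\alpha\T$ likely costs at most $K$. Taking for $K$ a large multiple of $\log n$ proves (i).

\medskip\noindent\textbf{Lower bound.} We may assume $\varepsilon<1/12$. Let $x$ be a highest point of the piece issued from an edge of $T_1$ that is not on the spine. Its height is $\zeta_0^\alpha l+\zeta_1^\alpha l'$. Here $\zeta_0,\zeta_1$ are two coordinates of a Dirichlet vector with $k+1\ge3$ parameters, independent of the positive variables $(l,l')$. So $ht(x)$ has a density, and $n^\alpha ht(x)$ is asymptotically uniform modulo $1$.

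Work in $n^\alpha\T$. With probability tending to $1$, the piece has height larger than $1$, so that no point within distance $1$ of $x$ is higher than $x$. Suppose that there is a rooted correspondence with $T_n$ of distortion less than $2\varepsilon$, and let $x'$ be related to $x$.

If $ht(x')$ were at distance more than $4\varepsilon$ from $\mathbb Z$, we could move up from $x'$ by $4\varepsilon$ along its edge. A partner of this new point would be within $6\varepsilon$ of $x$ and strictly higher than $x$, which is impossible. So the rescaled height of $x$ is within $6\varepsilon$ of $\mathbb Z$. The probability of this tends to $12\varepsilon$, whatever the coupling. \qed

\appendix

\section{Small perturbations of a rigid tree}

\begin{lemma}\label{lem:rigid}
Let $(\T,d,\rho)$ be a compact $\mathbb R$-tree whose only root-preserving isometry is the identity. Let $U=\T_u$ and $U'=\T_{u'}$ be disjoint and of positive height. There is $\varepsilon>0$ with the following property. Let $\phi$ be a root-preserving map from $\T$ onto a compact metric space $Y$, and let $f(x,y)=d_Y(\phi x,\phi y)-d(x,y)$. If $\|f\|_\infty\le\varepsilon$, then
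\[
2\GH(\T,Y)\ge\Big|\sup_{U\times U'}(d+f)-\max_{U\times U'}d\Big|.
\]
In particular, if $|f-v|\le\eta$ on $U\times U'$, then $2\GH(\T,Y)\ge|v|-\eta$.
\end{lemma}

\begin{proof}
Let $h$ be the smaller of the heights of $U$ and $U'$. Choose $\varepsilon<h/8$ so that any rooted correspondence of $\T$ with itself, of distortion at most $3\varepsilon$, relates only points at distance less than $h/2$. This is possible: otherwise a Hausdorff limit of such correspondences would be the graph of a non-trivial root-preserving isometry.

Since $2\GH(\T,Y)\le\varepsilon$, it suffices to consider rooted correspondences $\mathcal R$ between $\T$ and $Y$ of distortion at most $2\varepsilon$. Then $\mathcal R'=\{(x,x'):(x,\phi x')\in\mathcal R\}$ is a rooted correspondence of distortion at most $3\varepsilon$. For $(x,x'),(y,y')\in\mathcal R'$ we have
\[
|d(x,y)-(d+f)(x',y')|\le\operatorname{dis}\mathcal R.
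\]

Let $M=\max_{U\times U'}d$ and $M'=\sup_{U\times U'}(d+f)$. On $U\times U'$ we have $d(x,y)=d(x,u)+d(u,u')+d(u',y)$. So if $d(x,y)\ge M-3\varepsilon$, the balls of radius $h/2$ around $x$ and $y$ lie in $U$ and $U'$ respectively. All $\mathcal R'$-partners of such a pair are then in $U\times U'$.

Applying this to a maximizer of $d$ gives $M'\ge M-\operatorname{dis}\mathcal R$. Applying it to near-maximizers of $d+f$ gives $M\ge M'-\operatorname{dis}\mathcal R$.
\end{proof}

\section{Bounded tilts of product measures}

The coupling below is the triangular rearrangement of Knothe and Rosenblatt.

\begin{lemma}\label{lem:tilt}
Let $Q=\bigotimes_{i\ge1}Q_i$, where each $Q_i$ has a log-concave density on $\mathbb R$ and variance at most $v$. Suppose that the law of $\xi$ has a density in $[\e^{-\varepsilon},\e^{\varepsilon}]$ with respect to $Q$. Then there is $\xi^*$ with law $Q$ such that $\sup_i|\xi_i-\xi_i^*|\le2\sqrt{3v}\,\varepsilon$.
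\end{lemma}

\begin{proof}
Let $F_i$ be the distribution function of $Q_i$. By \cite[Proposition 4.1]{Bob}, log-concavity gives $F_i'\ge\min(F_i,1-F_i)/\sqrt{3v}$. So, with $\psi(y)=\log(y/(1-y))$, the function $\psi\circ F_i$ has derivative at least $1/\sqrt{3v}$ in the interior of the support.

Let $\tilde F_i$ be the conditional distribution function of $\xi_i$ given $\xi_1,\dots,\xi_{i-1}$. The corresponding density with respect to $Q_i$ varies by a factor of at most $\e^{2\varepsilon}$. Hence $|\psi\circ\tilde F_i-\psi\circ F_i|\le2\varepsilon$.

The variables $\xi_i^*=F_i^{-1}(\tilde F_i(\xi_i))$ are independent with laws $Q_i$, and they satisfy $|\psi(F_i(\xi^*_i))-\psi(F_i(\xi_i))|\le2\varepsilon$.
\end{proof}

\end{document}
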